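\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[]{Decay of Speed and the Zeros\\of orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be real polynomials with $\deg p \leq 2$ and $\deg q \leq 1$. Steinerberger characterized the zeros of polynomial solutions of $-(py')' + qy' = \lambda y$ as the equilibria of a system of repelling particles. He also proved that, in the Sturm--Liouville case, $n$ particles approach equilibrium at the exponential rate $\lambda_n - \lambda_{n-1}$. We give a short proof based on the observation that the total speed $V = |\dot x_1| + \dots + |\dot x_n|$ satisfies
$$ \dot V \leq -(\lambda_n - \lambda_{n-1})\, V.$$
This inequality rules out collisions and gives convergence, with a sharp explicit constant, for all classical families at once. No heat equation, oscillation theorem, energy or change of variables is needed.
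\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction.}
In 1885, Stieltjes \cite{stieltjes} considered $n$ unit charges in $(-1,1)$ with logarithmic repulsion, confined by a charge $(\alpha+1)/2>0$ at $1$ and a charge $(\beta+1)/2>0$ at $-1$. He found that the forces balance,
$$ \sum_{k \neq i} \frac{1}{x_i - x_k} + \frac{\alpha+1}{2(x_i-1)} + \frac{\beta+1}{2(x_i+1)} = 0 \qquad (1 \leq i \leq n),$$
exactly when the charges sit at the zeros of the Jacobi polynomial $P_n^{(\alpha,\beta)}$. See Szeg\H{o} \cite[\S 6.7]{szego} for this result and its Hermite and Laguerre analogues, and \cite{survey} for later developments. Steinerberger \cite{stein} treated all these cases through the operator
$$ Ly = -(py')' + qy', \qquad \deg p \leq 2, \quad \deg q \leq 1,$$
and proved two theorems: zeros are equilibria, and an associated flow converges to them exponentially. We prove both from scratch. The first follows from a classical three-line argument, for which we claim no novelty. Our contribution is the proof of the second.

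\subsection{Equilibrium.}
Put $r = p' - q$. For $\mathbf{x} = (x_1, \dots, x_n)$ with distinct real entries, let
$$ F_i(\mathbf{x}) = \sum_{k \neq i} \frac{2p(x_i)}{x_i - x_k} + r(x_i).$$

\begin{theorem}[{\cite[Theorem 1]{stein}}]
Let $x_1, \dots, x_n$ be distinct real numbers and let $y(x) = \prod_{k=1}^n (x - x_k)$. Then $F_i(\mathbf{x}) = 0$ for all $1 \leq i \leq n$ if and only if $Ly = \lambda y$ for some $\lambda \in \mathbb{R}$.
\end{theorem}

The choice $p = 1-x^2$, $q = \alpha - \beta + (\alpha+\beta)x$ recovers the equations of Stieltjes. The choice $p = 1$, $q = x$ gives the relations $\sum_{k \neq i} 2/(x_i - x_k) = x_i$ for the Hermite zeros. The statement in \cite{stein} has $x_k - x_i$ in the denominator. This is a sign misprint, as the Hermite polynomial $x^2 - 1$ shows.

\subsection{A System of ODEs.}
The flow introduced in \cite[\S 1.3]{stein} is
$$ \dot x_i(t) = F_i(\mathbf{x}(t)) \qquad (1 \leq i \leq n). \eqno (\diamond)$$
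We make two assumptions.
\begin{enumerate}
\item[(A)] For every $j \geq 0$ there is a monic polynomial $y_j$ of degree $j$ with $Ly_j = \lambda_j y_j$, and $0 = \lambda_0 < \lambda_1 < \lambda_2 < \dots$
\item[(B)] We have $p > 0$ on an open interval $I = (a,b)$, possibly unbounded, which contains the zero of $y_1$.
\end{enumerate}
The hypothesis in \cite{stein} is that $Ly = \lambda y$ is a Sturm--Liouville problem whose eigenfunctions satisfy (A). This implies (B), with $I$ the interior of the domain: $p$ is positive there, and $y_1$ changes sign there because it is orthogonal to $y_0 = 1$ with respect to a positive weight. Enlarging $I$ only admits more initial values, so we take $I$ to be maximal. Then $p$ vanishes at each finite endpoint of $I$.

\begin{theorem}
Assume {\rm (A)} and {\rm (B)}, let $n \geq 1$, and put $\sigma = \lambda_n - \lambda_{n-1}$. Then $y_n$ has $n$ simple zeros $z_1 < \dots < z_n$ in $I$. For any initial values $x_1(0) < \dots < x_n(0)$ in $I$, the solution of $(\diamond)$ exists for all $t \geq 0$, remains strictly ordered in $I$, and satisfies
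$$ \sum_{i=1}^n |x_i(t) - z_i| \leq c\, e^{-\sigma t}, \qquad \mbox{where} \quad c = \frac{1}{\sigma} \sum_{i=1}^n |F_i(\mathbf{x}(0))|.$$
\end{theorem}

This contains \cite[Theorem 2]{stein}, which bounds $\max_i |x_i(t) - z_i|$ at the same rate with an unspecified constant. Initial values at the endpoints of $I$ are also allowed, and both $\sigma$ and $c$ are sharp (see \S 2.3). For example, take the Laguerre case $p = q = x$ with $n = 3$ and $\mathbf{x}(0) = (1,2,3)$. The initial velocities are $-3, -1, 7$ and $\sigma = 1$, so the total distance to the zeros of $x^3 - 9x^2 + 18x - 6$ is at most $11e^{-t}$.\\

In \cite{stein}, the particles are realized as the zeros of a solution of a backward heat equation. Collisions are excluded by Sturm's principle that the forward heat flow does not increase the number of zeros. The rate then comes from an eigenfunction expansion and the inverse function theorem. Versions of $(\diamond)$ also arise as freezing limits of random particle systems, and were studied by Voit \& Woerner \cite{vw}, Auer, Voit \& Woerner \cite{avw} and Voit \cite{voit}. These authors use gradient systems and Euclidean estimates, one family at a time, with square-root coordinates for Laguerre and trigonometric coordinates for Jacobi. For the Hermite case, \cite[\S 2]{voit} gives a short Gronwall argument, with global existence taken from earlier work.

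We simply differentiate $(\diamond)$. The velocities turn out to obey the forward equation of a Markov chain on $n$ states that loses mass at the constant rate $\sigma$. Their $\ell^1$ norm therefore decays. The particles converge because their paths have finite length, and they do not collide because a collision inside $I$ would require unbounded speed.

The general principles behind this argument are well known. Using a norm of the velocity as a Lyapunov function goes back to Krasovskii and is standard in contraction analysis \cite{ls}. The link between order preservation, conservation of mass and $L^1$ contraction is the subject of Crandall \& Tartar \cite{ct}. The closest precedent we know is due to Bertucci, Debbah, Lasry \& Lions \cite{bdll}, who observe that the Dyson particle system, corresponding to constant $p$, is an $\ell^1$ contraction. What we add is identity \eqref{eq:master} for every quadratic $p$, with exactly the spectral gap as its damping term, and the deduction of all of Theorem 2 from it. None of these results is used below.

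\subsection{Higher order equations.}
The proof of Theorem 1 applies to any operator $L = \sum_{j \geq 1} a_j(x) (d/dx)^j$ with $\deg a_j \leq j$: a polynomial $y$ with simple zeros is an eigenfunction exactly when $Ly$ vanishes at those zeros. The proof of Theorem 2 is specific to second order.

\section{Proofs}
\subsection{Proof of Theorem 1.}
This is the divisibility argument of Stieltjes \cite[\S 6.7]{szego}. It also appears as one step of the heat flow proof in \cite{stein}.

\begin{proof}
The product rule gives $y''(x_i) = y'(x_i) \sum_{k \neq i} 2/(x_i - x_k)$. Since $Ly = -py'' - ry'$,
$$ (Ly)(x_i) = -y'(x_i) F_i(\mathbf{x}), \qquad \mbox{and} \quad y'(x_i) \neq 0.$$
Thus all $F_i(\mathbf{x})$ vanish if and only if $y$ divides $Ly$. As $\deg Ly \leq \deg y$, this means that $Ly$ is a constant multiple of $y$.
\end{proof}

\subsection{Proof of Theorem 2.}
\begin{proof}
Note that $p''$ and $q'$ are constants. Comparing leading coefficients in $Ly_j = \lambda_j y_j$ gives
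\begin{equation} \label{eq:gap}
\lambda_j = jq' - \tfrac12\, j(j+1)\, p'', \qquad \mbox{so} \qquad \sigma = q' - np''.
\end{equation}
Write $y_1 = x - m$ with $m \in I$. Then $r = -Ly_1 = \lambda_1 (m - x)$, so $r(a) > 0$ if $a$ is finite and $r(b) < 0$ if $b$ is finite.

The functions $F_i$ are smooth on the open set $\Omega = \{a < x_1 < \dots < x_n < b\}$. Let $\mathbf{x}(t)$, $0 \leq t < T \leq \infty$, be the maximal solution of $(\diamond)$ in $\Omega$, and put
$$ v_i = \dot x_i, \qquad V = \sum_{i=1}^n |v_i|, \qquad w_{ik} = \frac{2p(x_i)}{(x_i - x_k)^2} > 0 \quad (i \neq k).$$

\smallskip
\noindent\textit{1. The speed decays.} Since $p$ is at most quadratic, Taylor's formula reads $p(x_k) = p(x_i) + p'(x_i)(x_k - x_i) + \frac12 p'' (x_k - x_i)^2$. Hence
$$ \frac{\partial}{\partial x_k}\, \frac{2p(x_i)}{x_i - x_k} = w_{ik}, \qquad
\frac{\partial}{\partial x_i}\, \frac{2p(x_i)}{x_i - x_k} = -2\, \frac{p(x_i) + p'(x_i)(x_k - x_i)}{(x_i - x_k)^2} = p'' - w_{ki}.$$
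By \eqref{eq:gap} we have $(n-1)p'' + r' = -\sigma$, so differentiating $(\diamond)$ yields
\begin{equation} \label{eq:master}
\dot v_i = \sum_{k \neq i} \left( w_{ik} v_k - w_{ki} v_i \right) - \sigma v_i.
\end{equation}
The function $|v_i|$ is locally Lipschitz, and for almost every $t$,
$$ \frac{d}{dt} |v_i| = \operatorname{sgn}(v_i)\, \dot v_i \leq \sum_{k \neq i} \left( w_{ik} |v_k| - w_{ki} |v_i| \right) - \sigma |v_i|.$$
When we sum over $i$, the double sum cancels. Thus $\dot V \leq -\sigma V$ almost everywhere, and $V(t) \leq V(0) e^{-\sigma t}$. In particular, the velocities are bounded and integrable on $[0,T)$. So $\mathbf{x}(t)$ has a limit $\mathbf{z} \in \mathbb{R}^n$ as $t \to T$, with $a \leq z_1 \leq \dots \leq z_n \leq b$, and
\begin{equation} \label{eq:bound}
\sum_{i=1}^n |x_i(t) - z_i| \leq \int_t^T V(s)\, ds \leq \frac{V(0)}{\sigma}\, e^{-\sigma t}.
\end{equation}

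\smallskip
\noindent\textit{2. The limit lies in $\Omega$.} We let $t \to T$ in
$$ v_i = \sum_{k < i} \frac{2p(x_i)}{x_i - x_k} - \sum_{k > i} \frac{2p(x_i)}{x_k - x_i} + r(x_i),$$
where both sums consist of positive terms.

Suppose $z_i = a$, and take the largest such $i$. The second sum tends to $0$ because $p(a) = 0$, so $\liminf v_i \geq r(a) > 0$. Then $x_i$ is eventually increasing and cannot tend to $a$ from above. The endpoint $b$ is excluded symmetrically, so all $z_i$ lie in $I$.

Suppose $z_{i-1} = z_i$, and again take the largest such $i$. The second sum stays bounded, while the first tends to $+\infty$ because $p(z_i) > 0$. This contradicts the boundedness of $v_i$.

\smallskip
\noindent\textit{3. The limit consists of the zeros.} Since $\mathbf{z} \in \Omega$, the solution could be continued past a finite $T$. Hence $T = \infty$, and $F_i(\mathbf{z}) = \lim_{t \to \infty} v_i(t) = 0$ for all $i$. By Theorem 1, $y = \prod_i (x - z_i)$ is an eigenfunction of $L$. The computation in \eqref{eq:gap} shows that every polynomial eigenfunction of degree $j$ has eigenvalue $\lambda_j$. So $y$ has eigenvalue $\lambda_n$. If $y - y_n$ were nonzero, it would be an eigenfunction of degree $j < n$ with eigenvalue $\lambda_n \neq \lambda_j$. Therefore $y = y_n$, and \eqref{eq:bound} is the desired estimate.
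\end{proof}

\subsection{Remarks.}
\textit{Endpoints.} Suppose the initial values are distinct, but $x_1(0) = a$ or $x_n(0) = b$. The $F_i$ are still smooth near $\mathbf{x}(0)$, and $\dot x_1(0) = r(a) > 0$ or $\dot x_n(0) = r(b) < 0$, respectively. The solution thus enters $\Omega$ immediately. Applying Theorem 2 from time $\varepsilon$ and letting $\varepsilon \to 0$ gives the same estimate.

\smallskip
\textit{Sharpness.} Summing \eqref{eq:master} over $i$ shows that $\sum_i v_i(t) = e^{-\sigma t} \sum_i v_i(0)$. Integrating from $t$ to $\infty$, we obtain
$$ \sum_{i=1}^n (x_i(t) - z_i) = e^{-\sigma t} \sum_{i=1}^n (x_i(0) - z_i).$$
So the rate is exactly $\sigma$ whenever the initial values and the zeros have different sums. The constant $c$ is attained in the Hermite case $p = 1$, $q = x$, where $\sigma = 1$ and $x_i(t) = z_i + se^{-t}$ solves $(\diamond)$ for every $s \in \mathbb{R}$.

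\end{document}
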